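\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{openquestion}{Open Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sT}{\mathsf{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A butterfly of zero area and full dimension]{Spectral type of the magnetic Laplacian on the Sierpinski gasket: A butterfly of zero area and full dimension}
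\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the magnetic Laplacian on the infinite Sierpinski gasket graph, with flux $\alpha$ through upright unit triangles and $\beta$ through inverted ones. In zero field its spectrum has Hausdorff dimension $0.55\ldots$, and its finitely supported eigenfunctions are complete.

We prove that the spectrum has Hausdorff dimension one whenever $(\alpha,\beta)\notin\{0,\frac12\}^2$. Nevertheless it has Lebesgue measure zero for almost every uniform field $\alpha=\beta$. Thus the Hofstadter-Sierpinski butterfly has dimension two and area zero. For almost every pair $(\alpha,\beta)$ the spectrum is purely singular continuous. In particular, the completeness question of Chen and Guo has a negative answer.

The proofs rest on an invariant surface of the decimation map. The distance to this surface performs a heavy-tailed random walk which is recurrent, but only marginally so.
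\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The size of the spectrum is a basic question about Hofstadter's butterfly \cite{Hof}. On the square lattice, the spectrum at every irrational flux has Lebesgue measure zero \cite{Last,AK} and Hausdorff dimension at most $\frac12$ \cite{JK}.

The corresponding problem on the Sierpinski gasket goes back to the 1980s \cite{A84,Ghez}; see Bellissard's survey \cite{Bel}. In zero field, decimation reduces it to the iteration of a quadratic polynomial. Teplyaev \cite{Tep} proved that the spectrum is then the union of a Julia set and a countable set, and that the finitely supported eigenfunctions are complete. Chen and Guo \cite{CG} worked out the decimation for arbitrary fluxes and computed the spectrum for $\alpha,\beta\in\{0,\frac12\}$. For other fluxes the decimation is a map in three variables. There they showed that the spectrum lies, apart from exceptional values, in a slice of a filled Julia set, and they asked whether the finitely supported eigenfunctions are still complete \cite[\S6]{CG}.

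Numerical work suggests that the field changes the picture drastically. Wang \cite{Wang} found that localized states turn into extended ones. Later studies, with various flux patterns, report a continuum of extended states \cite{MC} and features of a gapless topological phase \cite{BCN}. On the mathematical side, Sabot \cite{Sab1,Sab2} singled out the problem of finding the spectral type of a self-similar lattice that has no finitely supported eigenfunctions. For one-dimensional models see \cite{Sab2,CT}.

\textbf{This paper determines the dimension of the magnetic spectrum for every flux, and its measure and type for almost every flux.}

\subsection{The gasket and its magnetic Laplacian}

Let $G_0$ be the triangle with vertices $(0,0)$, $(1,0)$ and $(\frac12,\frac{\sqrt3}2)$. Let $G_{n+1}$ be the union of $G_n$ and its translates by $2^n(1,0)$ and $2^n(\frac12,\frac{\sqrt3}2)$, and put $G_\infty=\bigcup_nG_n$. These are subgraphs of the triangular lattice.

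On that lattice choose unit complex weights $\omega_{xy}=\overline{\omega_{yx}}$ whose counterclockwise holonomy is $e^{2\pi i\alpha}$ around each upright unit triangle and $e^{2\pi i\beta}$ around each inverted one. As in \cite[Figure 3]{CG}, a hole of the gasket then carries the total flux of the unit triangles inside it. For $n\le\infty$ the \textbf{magnetic Laplacian}
\[
(\mathcal L^{(\alpha,\beta)}_nu)(x)=\frac1{\deg_{G_n}(x)}\sum_{y\sim x}\bigl(u(x)-\omega_{xy}u(y)\bigr)
\]
is self-adjoint on $\ell^2(G_n,\deg)$. We write $\sigma(\alpha,\beta)$ for the spectrum of $\mathcal L^{(\alpha,\beta)}_\infty$. It depends only on the fluxes modulo $1$.

\subsection{Size and type of the spectrum}

\begin{theorem}\label{thm:dim}
If $(\alpha,\beta)\notin\{0,\frac12\}^2$ modulo $1$, then $\dim_H\sigma(\alpha,\beta)=1$.
\end{theorem}

The exceptions are necessary. At those four points the spectrum is, up to a countable set, a polynomial preimage of the zero-field spectrum \cite[Corollary 1.3]{CG}. Its dimension is therefore $0.5516\ldots$, by Pollicott and Slipantschuk \cite{PS}.

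\begin{theorem}\label{thm:measure}
Fix $\beta_0\in\R$. For almost every $\alpha$, the set $\sigma(\alpha,\alpha+\beta_0)$ has Lebesgue measure zero. In particular, for almost every uniform field there is no absolutely continuous spectrum.
\end{theorem}

\begin{theorem}\label{thm:type}
For all fluxes, every eigenvalue of $\mathcal L^{(\alpha,\beta)}_\infty$ has a finitely supported eigenfunction. Outside a countable union of proper real-analytic subsets of the $(\alpha,\beta)$-plane there are no eigenvalues. For almost every $(\alpha,\beta)$ the spectrum is purely singular continuous.
\end{theorem}

We do not prove that the measure vanishes at every flux, nor that eigenvalues are absent on the particular line $\alpha=\beta$. See \S\ref{sec:open}.

\subsection{The Hofstadter-Sierpinski butterfly}

Fubini's theorem and Marstrand's slicing inequality \cite[Chapter 7]{Fal} turn Theorems \ref{thm:dim} and \ref{thm:measure} into a statement about the whole butterfly.

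\begin{corollary}
The set $\{(\alpha,\lambda):\lambda\in\sigma(\alpha,\alpha)\}$ has area zero and Hausdorff dimension two.
\end{corollary}

Here is an informal account of the mechanism. Seen from its corners, $G_n$ is a lossless junction with three ports. At certain energies it is a \textbf{circulator}, in the language of microwave networks: a wave entering at one corner leaves entirely at the next. Three circulators glued together form another one, whatever the flux. So the circulators form an invariant surface for the decimation.

Near this surface there are a distance $y$, a phase $\psi$ and a flux $\phi$ for which one step of decimation reads
\[
\phi'=4\phi,\qquad \psi'\approx2\psi+\phi,\qquad \frac1{y'}\approx\frac1y+\sin\phi+\cos\phi\cot\frac\psi2 .
\]
Thus $1/y$ behaves like a Cauchy random walk. Its heavy tails let us steer it to infinity at an arbitrarily small cost in entropy, which gives dimension one. A typical path is recurrent, and at each return the energy may fall into a gap, which gives measure zero. Returns of a Cauchy walk are extremely rare, and this may explain why the spectrum looks like a band in computations.

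The Herglotz structure of the decimation, and the link between its singularities and finitely supported eigenfunctions, are due to Sabot \cite{Sab1}. We also adapt three standard tools: hyperbolic times \cite{ABV}, Dolgopyat's standard pairs \cite{Dol}, and Lyapunov functions for recurrence \cite{Lam}. We prove the versions that we use.

\subsubsection*{Organization}
In \S\ref{sec:mech} we set up the decimation, and in \S\ref{sec:circ} we compute it near the circulators. Theorems \ref{thm:dim}, \ref{thm:measure} and \ref{thm:type} are proved in \S\ref{sec:dim}, \S\ref{sec:measure} and \S\ref{sec:type}. The letters $c$ and $C$ denote small and large positive constants, which may change from line to line. For real $\psi$, $\|\psi\|$ is the distance from $\psi$ to $2\pi\Z$.

\section{Mechanics of the decimation}\label{sec:mech}

\subsection{Schur complement and gluing}

Put $t=2(1-\lambda)$ and $H_n(t)=\deg_{G_n}\cdot\,(\mathcal L^{(\alpha,\beta)}_n-\lambda)$, acting on unweighted $\ell^2$. This operator is a sum over the upright unit cells, each contributing $t$ minus its magnetic adjacency matrix. Let $p_0=(0,0),p_1,p_2$ be the corners of $G_n$ in counterclockwise order, and let $\varpi=e^{2\pi i/3}$.

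Regard $\alpha,\beta$ as real numbers, and let $\alpha_n$ be the total flux enclosed by $G_n$. Then
\[
\phi_n:=2\pi(\alpha_{n+1}-2\alpha_n)=4^n\cdot2\pi(\alpha+\beta).
\]
On $G_n$ we use a gauge which is invariant under rotation by $2\pi/3$ and in which each side has holonomy $e^{2\pi i\alpha_n/3}$. The $\varpi^j$-eigenspace of the rotation is called \textbf{sector} $j$. Sector indices are taken modulo $3$.

A \textbf{solution} on $G_n$ is a function $u$ such that $H_nu$ vanishes off the corners. Its \textbf{boundary data} $(f_j,g_j)$ are defined by
\[
u(p_l)=\sum_jf_j\varpi^{lj},\qquad (H_nu)(p_l)=\sum_jg_j\varpi^{lj}.
\]
Call $t$ \textbf{regular} if, for every $n$, the block of $H_n(t)$ off the corners is invertible. All but countably many $t$ are regular. For regular $t$ we have $g_j=m_{n,j}(t)f_j$, where
\[
M_n(t)=(m_{n,0},m_{n,1},m_{n,2})
\]
is the triple of eigenvalues of the Schur complement of $H_n(t)$ onto the corners. Its entries are rational in $t$, of degree at most $3^{n+1}$, and $m_{0,j}=t-2\cos\frac{2\pi(\alpha+j)}3$.

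A real triple can be written as $m_j=a+2\Re(b\varpi^j)$, where $a$ and $b$ are the $(p_0,p_0)$ and $(p_0,p_1)$ entries of the corresponding matrix. It is \textbf{definite} if its entries are all positive or all negative. Given $\phi$, set
\[
s_j=\sin\Bigl(\frac{2\pi j}3-\frac\phi6\Bigr),\qquad c_j=\cos\Bigl(\frac{2\pi j}3-\frac\phi6\Bigr).
\]

\begin{lemma}\label{lem:glue}
Let $\phi=\phi_n$. A solution on $G_n$ extends to a solution on $G_{n+1}$ in sector $k$ if and only if
\begin{equation}\label{eq:match}
\sum_js_{j+k}f_j=0,\qquad\sum_jc_{j+k}g_j=0.
\end{equation}
Hence $M_{n+1}=\mathcal R_{\phi_n}(M_n)$, where $M'=\mathcal R_\phi(M)$ is given by
\begin{equation}\label{eq:R}
m_k'=\frac1{D_k}\sum_js_{j+k}^2m_{j+1}m_{j+2},\qquad D_k=\sum_jc_{j+k}^2m_j .
\end{equation}
For real $M$, with $\kappa=e^{i(\phi+2\pi k)/3}$, this is the same as
\begin{equation}\label{eq:Rab}
m'_k=a-\frac{|b\kappa+\bar b|^2}{2a+2\Re(b\bar\kappa)} .
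\end{equation}
\end{lemma}

\begin{proof}
The rotation of $G_{n+1}$ carries the corner $p_2$ of $G_n$ to its corner $p_1$. Passing from the gauge of $G_{n+1}$ to that of $G_n$ multiplies $u(p_1)/u(p_2)$ by $e^{2\pi i(\alpha_{n+1}-2\alpha_n)/3}$. So the conditions for an extension are
\[
u(p_1)=\kappa u(p_2),\qquad (H_nu)(p_1)=-\kappa(H_nu)(p_2).
\]
These are \eqref{eq:match}, and eliminating $u(p_1),u(p_2)$ from them gives \eqref{eq:Rab}. When $g_j=m_jf_j$, \eqref{eq:match} is solved by the cross product
\begin{equation}\label{eq:cross}
f^{(k)}_j=s_{j+k+1}c_{j+k+2}\,m_{j+2}-s_{j+k+2}c_{j+k+1}\,m_{j+1}.
\end{equation}
It has $\sum_jf_j^{(k)}=-\sqrt3D_k$ and $\sum_jm_jf^{(k)}_j=-\sqrt3\sum_js_{j+k}^2m_{j+1}m_{j+2}$. The ratio of the second sum to the first is $m_k'$.
\end{proof}

The denominators in \eqref{eq:Rab} equal $\frac43D_k$. They are the eigenvalues of a Schur complement of the interior block of $H_{n+1}$, so they do not vanish at regular $t$. The \textbf{iterates} of a triple $M$ at flux $\phi$ are obtained by applying $\mathcal R_\phi,\mathcal R_{4\phi},\mathcal R_{16\phi},\dots$ in turn.

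\subsection{Herglotz property and spectral criteria}

\begin{lemma}\label{lem:herglotz}
Let $\C_+$ be the upper half-plane. For $M$ in a compact subset of $\C_+^3$ and any real $\phi$, all iterates of $M$ lie in a fixed compact subset of $\C_+^3$. The differences between their three entries tend to zero.
\end{lemma}

\begin{proof}
Replace the matrix of each unit cell by the one with eigenvalues $M$. By the proof of Lemma \ref{lem:glue}, the $n$th iterate is the Schur complement of the resulting operator $H$ on $G_n$. We have $\|H\|\le C$ and $\Im H\ge c$. Hence the Schur complement is bounded and has imaginary part at least $c$.

The interior block $H^\circ$ satisfies $\|1+i\varepsilon H^\circ\|\le1-c\varepsilon/2$ for small $\varepsilon$. By the Neumann series, the entries of its inverse decay exponentially with distance. So the off-diagonal entries of the Schur complement tend to zero.
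\end{proof}

\begin{definition}
An \textbf{arc} over an open interval $I$ is a triple of holomorphic maps $\C_+\to\C_+$ which extend meromorphically across $I$, with values in $\R\cup\{\infty\}$ on $I$.
\end{definition}

Each entry of an arc moves around the circle $\R\cup\{\infty\}$ with strictly positive speed. The triple $M_0(t)$ is an arc, and iterates of arcs are arcs.

\begin{lemma}\label{lem:criteria}
Let $t=2(1-\lambda)$ be real and regular.
\begin{enumerate}[label=(\alph*)]
\item If some $M_n(t)$ is definite, then $\lambda\notin\sigma(\alpha,\beta)$.
\item If $\sup_{n,j}\partial_tm_{n,j}/(1+m_{n,j}^2)=\infty$, then $\lambda\in\sigma(\alpha,\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Eliminate the interiors of all copies of $G_n$ in $G_\infty$. The Schur complement of $H_\infty$ is a sum of definite forms, one for each copy, all with eigenvalues $M_n$. It is therefore boundedly invertible, and so is $H_\infty$.

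(b) Let $u$ be the solution on $G_n$ in sector $j$ with $f_j=1$, extended by zero. Then $3\,\partial_tm_{n,j}=\langle u,\partial_tH_nu\rangle\le2\|u\|^2$, whereas $\|H_\infty u\|^2\le C(1+m_{n,j}^2)$. This gives a Weyl sequence.
\end{proof}

\section{The invariant surface of circulators}\label{sec:circ}

\subsection{An exact computation}

Three distinct points of $\R\cup\{\infty\}$ are the vertices of an ideal hyperbolic triangle. Such a triangle is determined by its center, its orientation and a rotation angle. This gives smooth coordinates $h\ne0$, $y\in\R$ and $\vartheta\in\R/3\pi\Z$ on triples of distinct points:
\begin{equation}\label{eq:coords}
m_j=h(y-\cot\vartheta_j),\qquad\vartheta_j=\tfrac13(\vartheta+2\pi j).
\end{equation}
A \textbf{circulator} is a triple of distinct points with $y=0$.

For a finite triple with $b\neq0$, write $b=-\varrho e^{i\vartheta/3}$ and $2a=\varrho x$ with $\varrho$ real, and put
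\[
z=e^{i\vartheta},\qquad w=a-b^2/\bar b=\varrho\,(x/2+z).
\]
The entries are distinct exactly when $w\notin\R$. In that case the identity $\cos3s+2\cos s=\sin3s\cot s$ gives \eqref{eq:coords}, with
\begin{equation}\label{eq:wx}
w=h(y+i),\qquad h=\varrho\sin\vartheta,\qquad x=2y\sin\vartheta-2\cos\vartheta .
\end{equation}
Primes will refer to $M'=\mathcal R_\phi(M)$ and $\phi'=4\phi$.

\begin{proposition}\label{prop:exact}
Let $\zeta=e^{i\phi}$ and $\Pi=x^2-1+(2+\zeta)xz+z^2+2\zeta$. If $\Pi$ and the $D_k$ are nonzero, then
\begin{equation}\label{eq:exact}
w'=w-\varrho z\,\frac{(x+z+\bar z)^2}\Pi,\qquad z'^2=\zeta^2z^4\,(\overline\Pi/\Pi)^3 .
\end{equation}
\end{proposition}

In the notation of \cite{CG}, $\Pi=16\overline\Psi$, and the second identity is the flux evolution of \cite{A84,CG}. The square in the first identity is what drives this paper.

\begin{proof}
By homogeneity take $\varrho=1$, so that $b^3=-z$. Consider functions $F=p+q\kappa+r\kappa^{-1}$ on the three roots of $\kappa^3=\zeta$. The product of the values of $F$ at the two other roots is
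\[
F^\#=(p^2-qr)+(\bar\zeta r^2-pq)\kappa+(\zeta q^2-pr)\kappa^{-1}.
\]
With $B=b'e^{-i\phi/3}$, formula \eqref{eq:Rab} says that
\[
(a-a')-B\kappa-\bar B\kappa^{-1}=N/d,\qquad N=2+b^2\kappa+\bar b^2\kappa^{-1},\quad d=x+\bar b\kappa+b\kappa^{-1}.
\]
The product $\Delta=dd^\#$ is a real constant. Compare the coefficients of $\kappa^{-1}$ in $\Delta\,N/d=Nd^\#$ and in $\Delta\,(N/d)^\#=N^\#d$. Since $w'=a'-\zeta B^2/\bar B$, we get
\[
-\Delta\bar B=\bar b^2\Pi,\qquad\Delta\bar B\,(a-w')=b\,(3-2\zeta-\zeta xz+2x\bar z+\bar z^2).
\]
Dividing these gives the first identity. The second follows from $z'^2=\zeta^2(B/\bar B)^3$.
\end{proof}

\subsection{The normal form}

Replace $\vartheta$ by the phase
\[
\psi=2\vartheta+\phi-\pi+3\gamma\pmod{2\pi},\qquad\gamma=\arctan y,
\]
and put
\[
K(\phi,\psi)=\sin\phi+\cos\phi\cot\frac\psi2,\qquad v=\frac{|y|}{\|\psi\|},\qquad X=\frac{y^2}{\|\psi\|}.
\]

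\begin{proposition}\label{prop:normal}
On the region $\|\psi\|>0$, $|y|\le c$, $X\le c$, the decimation is an analytic map $\sT$ of the form
\begin{equation}\label{eq:normal}
\phi'=4\phi,\qquad\psi'=2\psi+\phi-\tfrac32y^2\cot\tfrac\psi2+E_1,\qquad y'=y-y^2K(\phi,\psi)+E_2,
\end{equation}
together with $h'=h(1+O(X))$. The errors are $2\pi$-periodic in $\phi$ and $\psi$, and
\[
|E_i|+|\partial_\phi E_i|+\|\psi\|\,|\partial_\psi E_i|+|y\,\partial_yE_i|\le CX(|y|+X).
\]
\end{proposition}

\begin{proof}
Let $Z=e^{i\psi}$, $r=\sqrt{1+y^2}$, $\eta=\bar\zeta e^{-i\gamma}y^2Z$, and
\[
\Theta=\frac{r^2-r-\eta}{r(1-Z)},\qquad\Xi=\frac\eta{r(1-Z)(1+\Theta)}.
\]
Substituting $x=-(1+iy)z-(1-iy)\bar z$ gives
\[
\Pi=(\bar z^2-1)\bigl[(1-iy)^2+z^2\bigl(y^2+\zeta(1+iy)\bigr)\bigr]=(\bar z^2-1)e^{-2i\gamma}\,r(1-Z)(1+\Theta).
\]
So \eqref{eq:exact} becomes
\[
h'=h(1+2\Re\Xi),\qquad y'=\frac{y-2\Im\Xi}{1+2\Re\Xi},\qquad\psi'=2\psi+\phi+3(\gamma'-\gamma)-6\arg(1+\Theta).
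\]
These formulas extend by continuity to the case where $M$ or $M'$ has an infinite entry. Up to $O(X(|y|+X))$, we have $2\Im\Xi=y^2K$ and $\arg(1+\Theta)=y^2(\frac14\cot\frac\psi2-\frac12K)$. This gives \eqref{eq:normal}. The errors are smooth functions of $\phi,\psi,y$ and the complex variable $y^2/(1-Z)$, whose modulus is comparable to $X$. The derivative bounds follow by the chain rule.
\end{proof}

From now on we lift $\phi$ and $\psi$ to $\R$. On $y=0$, the map $\sT$ is the linear map
\[
\sA(\phi,\psi)=(4\phi,2\psi+\phi).
\]
Hats will denote orbits of $\sA$. We use the maximum norm on $\R^2$, in which $\|\sA^{-1}\|=\frac58$. A \textbf{sheet} is the graph of a $C^1$ function $y=\Upsilon(\phi,\psi)$ over a planar \textbf{base}. Its \textbf{slope} at a point is $\theta=\max(|\Upsilon_\phi|,|\Upsilon_\psi|)$.

\begin{lemma}\label{lem:sheet}
Let $\Gamma$ be a sheet over a square of radius $r$, on which $v\le c$ and $|\Upsilon_\psi|\le1$. Then $\sT\Gamma$ is a sheet, and along $\Gamma$
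\[
\theta'\le\tfrac23\theta+Cv^2,\qquad\partial\psi'/\partial\psi=2+O(v^2+v\theta).
\]
If $\theta\le1$ everywhere, the new base contains the square of radius $\frac32r$ about the image of the center. The same holds for curves $y=\Upsilon(\psi)$ at fixed $\phi$.
\end{lemma}

\begin{proof}
Since $|y|\le\pi v$, Proposition \ref{prop:normal} gives
\[
d\psi'=2\,d\psi+d\phi+O(v)\,dy+O(v^2)(|d\psi|+|d\phi|),\qquad dy'=(1+O(v))\,dy+O(v^2)(|d\psi|+|d\phi|).
\]
Insert $dy=\Upsilon_\phi\,d\phi+\Upsilon_\psi\,d\psi$ and use $\|\sA^{-1}\|<\frac23$. The base map is injective because $\psi'$ increases with $\psi$.
\end{proof}

The next lemma locates gaps arbitrarily close to the circulators.

\begin{lemma}\label{lem:gap}
If $(\phi,\psi,y)$ lies in $\mathcal E=\{\|\phi-\frac\pi2\|\le c,\ 0<|y|\le c,\ \|\psi\|\le cy^2\}$, then $M'$ is definite.
\end{lemma}

\begin{proof}
Choose the sign of $\varrho$ so that $\vartheta$ is near $\frac\pi4$ modulo $2\pi$. By \eqref{eq:Rab}, the entries of $M'/\varrho$ are
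\[
\frac x2-\frac{2+2\cos(\vartheta+s)}{x-2\cos s},\qquad3s\equiv\phi-\vartheta\pmod{2\pi}.
\]
Here $x$ is near $-\sqrt2$. The roots $s$ near $\frac\pi{12}$ and $\frac{17\pi}{12}$ give values near $(2\mp\sqrt3)/\sqrt2$.

For the third root, $\vartheta+s-\pi\equiv-y+O(\|\psi\|+|y|^3)$. The numerator is then $y^2(1+O(y))$. By \eqref{eq:wx}, the denominator is $-y^2\cos\vartheta+O(\|\psi\|+|y|^3)$. So the third value is near $1/\sqrt2$.
\end{proof}

\begin{remark}
The triple $M_0$ is a circulator at $\lambda=1+\frac12\cos2\pi\alpha$, provided $\sin2\pi\alpha\ne0$. The singular phase $\psi\equiv0$ is then Case III of \cite{CG}. This $\lambda$ is also a zero of their polynomial $\mathcal D(\beta,\cdot)$, contrary to the last clause of \cite[Proposition 4.3]{CG}. We do not use their analysis of exceptional values.
\end{remark}

\subsection{Arcs through a circulator}

A dot denotes the derivative along an arc.

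\begin{lemma}\label{lem:flatten}
Suppose that an arc passes through a circulator at $q_0$. Then, at any flux, so do all its iterates. At $q_0$ we have $\dot\psi_n\ne0$ and $\dot y_n/\dot\psi_n\to0$.
\end{lemma}

\begin{proof}
The speeds $P_j=\dot m_j/(h^2+m_j^2)$ are positive, also at poles. Differentiating \eqref{eq:coords} at $y=0$ gives
\[
hP_j=\tfrac16\dot\psi-\tfrac12\dot y\cos2\vartheta_j-\tfrac12(\dot h/h)\sin2\vartheta_j .
\]
Hence $\dot\psi\neq0$, and
\begin{equation}\label{eq:cone}
\nu:=\frac{\dot y}{\dot\psi}=-\frac23\,\frac{\sum_jP_j\cos2\vartheta_j}{\sum_jP_j}\in\Bigl(-\frac23,\frac23\Bigr).
\end{equation}
In particular $X\to0$ as $q\to q_0$. By Proposition \ref{prop:normal}, the next iterate is again a circulator at $q_0$, and
\[
\nu'=\frac\nu2\quad\text{if }\|\psi\|\ne0,\qquad\nu'=\frac{\nu(1-2\nu\cos\phi)}{2-3\nu^2}\quad\text{if }\|\psi\|=0 .
\]
On compact subsets of $(-\frac13,\frac13)$, both maps reduce $|\nu|$ by a definite factor. So it suffices to enter this interval. By \eqref{eq:cone}, any step with $\|\psi\|\ne0$ does so.

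If there is no such step, then $\|\phi\|=\|\psi\|=0$, and the numbers $\cos2\vartheta_j$ are $\frac12,\frac12,-1$. Then \eqref{eq:cone} gives $-\frac13<\nu<\frac23$, and hence $-\frac13<\nu'\le\frac3{16}$.
\end{proof}

\section{Hausdorff dimension of the magnetic spectrum}\label{sec:dim}

In this section $\phi$ is arbitrary and fixed, and $\phi_j=4^j\phi$.

\subsection{Steering the linear walk}

For $\xi\in\R$ write $\sA^j(\phi,\xi)=(\phi_j,\hat\psi_j)$ and $\hat K_j=K(\phi_j,\hat\psi_j)$.

\begin{lemma}\label{lem:steer}
There are absolute constants $c,C$ with the following property. For each $d<1$ there are $\varepsilon,\ell_0>0$ such that, for either sign $\varsigma$, every interval of length $\ell<\ell_0$ contains a set of dimension at least $d$ on which
\[
\|\hat\psi_j\|\ge\varepsilon_j:=\min(c\ell2^{j/4},\varepsilon),\qquad\varsigma\sum_{i<j}\hat K_i\ge2j-\frac C\ell\qquad(j\ge0).
\]
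\end{lemma}

\begin{proof}
In an interval of length $\ell$, the proportion of points with $\|\hat\psi_j\|\le s$ is at most
\begin{equation}\label{eq:avoid}
Cs\,(1+2^{-j}/\ell).
\end{equation}
Fix a small absolute constant $\delta$ and a large absolute integer $J$. An $n$\emph{-interval} is an interval of length $\delta2^{-n}$. On such an interval $\hat\psi_j$ varies by $\delta2^{j-n}$.

Take $2^{n_0}\asymp\ell^{-2}$, and sum \eqref{eq:avoid} over $j<n_0$ with $s=c\ell2^{j/4}+\delta2^{j-n_0}$. The sum is less than $\frac12$. So the given interval contains an $n_0$-interval on which $\|\hat\psi_j\|\ge c\ell2^{j/4}$ for $j<n_0$. There $\sum_{j<n_0}|\hat K_j|\le C/\ell$.

Now let $N$ be large. We refine an arbitrary $n$-interval in three steps.

\emph{Step 1: Choice of a time.} Of two consecutive times, one has $|\cos\phi_j|\ge\frac14$. From such a time, move to any of the next $J$ times at which $|\cos\phi_j|$ is more than $\frac32$ times as large, and repeat. This can happen at most three times. We obtain $n'=n+N+O(1)$ with
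\begin{equation}\label{eq:time}
|\cos\phi_{n'}|\ge\tfrac14,\qquad|\cos\phi_{n'+j}|\le\tfrac32|\cos\phi_{n'}|\quad(1\le j\le J).
\end{equation}

\emph{Step 2: Branching.} The points of the $n$-interval with $\|\hat\psi_{n'}\|=0$ form an arithmetic progression with at least $c2^N$ terms. For $1\le i\le n'-n$, delete the terms with $\|\hat\psi_{n'-i}\|\le N^{-2}$. Along the progression, $\hat\psi_{n'-i}$ runs periodically through $2^i$ equally spaced values modulo $2\pi$. So the $i$th deletion removes a proportion at most $2^{-i}+O(N^{-2})$.

For $i=1,2,3$ the deleted set is empty or a residue class modulo $2^i$. If these three sets were nonempty and disjoint, the recursion for $\hat\psi$ would force both $\phi_{n'-2}$ and $\phi_{n'-3}$ to be $\pi+O(N^{-2})$ modulo $2\pi$. This is impossible, since $\phi_{n'-2}=4\phi_{n'-3}$. So a proportion at least $\frac18-O(1/N)$ of the terms survives.

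\emph{Step 3: A large jump.} Near a surviving term, use the small number $\xi'\equiv\hat\psi_{n'}$ as a coordinate. For $0\le j\le J$ write $\hat\psi_{n'+j}\equiv2^j(\xi'-a_j)$ with $|a_j|$ minimal. Among $N^{-5},N^{-7},\dots,N^{-5-2J}$ there is a number $\rho$ such that no $|a_j|$ lies in $(\rho/N,\rho N)$. Let $\mathcal J=\{j:|a_j|\le\rho/N\}$, which contains $0$. For $\rho\le|\xi'|\le2\rho$, as $N\to\infty$,
\[
\sum_{j=0}^J\hat K_{n'+j}=\frac2{\xi'}\Bigl(\sum_{j\in\mathcal J}2^{-j}\cos\phi_{n'+j}+o(1)\Bigr).
\]
The sum over $\mathcal J$ has modulus at least $\frac1{16}$. If $1\notin\mathcal J$, this follows from \eqref{eq:time}. If $1\in\mathcal J$, then $\|\phi_{n'}\|=o(1)$ and all the cosines are close to $1$. Choose the sign of $\xi'$ so that $\varsigma\sum_{j\le J}\hat K_{n'+j}\ge1/(20\rho)$.

Take $2^{n_1}\asymp\rho^{-2}$, and apply \eqref{eq:avoid} in the variable $\xi'$ with $s=j^2\rho+\delta2^{j-n_1}$ for $J<j<n_1$. The total is again less than $\frac12$. We find an $(n'+n_1)$-interval on which $\|\hat\psi_{n'+j}\|\ge j^2\rho$ for these $j$. The corresponding $|\hat K_{n'+j}|$ sum to at most $C/(J\rho)\le1/(40\rho)$.

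Thus each $n$-interval contains at least $c2^N$ $n''$-intervals, where $n''=n+N+O(\log N)$ depends only on $n$, separated by gaps of length at least $2^{-n'}$. On them $\|\hat\psi_j\|\ge N^{-C}$ for $n\le j<n''$, and
\[
\varsigma\sum_{n\le j<n''}\hat K_j\ge N^5/40-CN^3\ge2(n''-n).
\]
Iterate the refinement. By the mass distribution principle, the resulting Cantor set has dimension at least $1-O(\log N/N)$. Take $\varepsilon=N^{-C}$. The contribution of an incomplete block is bounded in terms of $N$, so it is absorbed by $C/\ell$ once $\ell_0$ is small.
\end{proof}

\subsection{From the linear walk to the spectrum}

Call a point of an arc \textbf{quiet} if, from some iterate on,
\[
\inf_j\|\psi_j\|>0,\qquad y_j=O(1/j),\qquad|\dot y_j|\le|\dot\psi_j|,\qquad|\dot\psi_j|\to\infty .
\]

\begin{proposition}\label{prop:quiet}
If an arc passes through a circulator, then at any flux its quiet points form a set of Hausdorff dimension one.
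\end{proposition}

\begin{proof}
Fix $d<1$ and a small absolute constant $\eta$. Use Lemma \ref{lem:flatten}, and renumber the iterates. For every small $\ell$, a piece of the arc next to the circulator is then a curve $y=\Upsilon(\psi)$ over an interval of length $3\ell$, with
\[
|\Upsilon'|\le\eta,\qquad|\Upsilon|\le W:=\eta\ell.
\]
By analyticity we may assume that $\Upsilon$ has a constant sign $\varsigma$ or vanishes identically. Let $F$ be the set given by Lemma \ref{lem:steer} in the middle third of the interval. If $\Upsilon\equiv0$, the points of $F$ are quiet and we are done.

Otherwise fix $\xi\in F$. Consider the points with $|\psi_j-\hat\psi_j|\le W$ for all $j\le n$. We claim that their $n$th images form a curve of slope at most $1$ over the whole of $[\hat\psi_n-W,\hat\psi_n+W]$, on which
\begin{equation}\label{eq:drift}
\varsigma/y_n\ge n+1/(2W).
\end{equation}
Suppose this holds at all times $j<n$. Then $v_j\le CW/\varepsilon_j\le C\eta$ and $X_j\le C\eta W$. So Lemma \ref{lem:sheet} gives the curve at time $n$. By \eqref{eq:normal},
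\[
1/y_{j+1}-1/y_j=\hat K_j+O(W/\varepsilon_j^2).
\]
For small $\ell$ the errors sum to at most $C/\ell+n$. Hence $\varsigma/y_n\ge1/W+n-C/\ell$, which proves \eqref{eq:drift}.

The nested pieces shrink to a point $\psi_0(\xi)$. By \eqref{eq:drift} the sum $\sum v_j^2$ is uniformly bounded. By Lemma \ref{lem:sheet} so is the sum of the slopes, and therefore $d\psi_n/d\psi_0\asymp2^n$ on the $n$th piece. So $\psi_0(\xi)$ is quiet. Solving the recursion for $\psi_j-\hat\psi_j$ backwards shows that its orbit satisfies $|\psi_j-\hat\psi_j|\le C\eta W\le W/10$.

Finally, let $\xi,\tilde\xi\in F$ with $W/4<2^n|\xi-\tilde\xi|\le W/2$. Then $\psi_0(\tilde\xi)$ lies in the $n$th piece of $\xi$, and the two orbits are at least $W/20$ apart at time $n$. Thus $|\psi_0(\xi)-\psi_0(\tilde\xi)|\ge c|\xi-\tilde\xi|$, and the quiet points have dimension at least $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
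If $\sin2\pi\alpha\ne0$, then $M_0$ has $w=t+e^{2\pi i\alpha}$, so it is a circulator at $t=-\cos2\pi\alpha$. Otherwise $z=\pm1$ and $\sin\phi_0\ne0$. At $t=z/2$ the denominators in \eqref{eq:Rab} are nonzero, and \eqref{eq:exact} gives $w'=\frac32iz\tan(\phi_0/2)$. So $M_1$ is a circulator there.

In either case, Proposition \ref{prop:quiet} shows that the regular quiet values of $t$ have dimension one. At such a value $\sum X_j<\infty$, so $h_j$ has a finite nonzero limit. The triples therefore stay in a compact part of the chart \eqref{eq:coords}. Since $|\dot\psi_j|\to\infty$, Lemma \ref{lem:criteria}(b) applies.
\end{proof}

\section{Lebesgue measure of the magnetic spectrum}\label{sec:measure}

A point $(\phi,\psi,y)$ \textbf{escapes} if its $\sT$-orbit stays in the region of Proposition \ref{prop:normal} until it enters the set $\mathcal E$ of Lemma \ref{lem:gap}. For a sheet $\Gamma$, let $e(\Gamma)$ be the proportion of the area of its base that escapes.

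We first show that $e$ is bounded below on sheets close to the circulators. We then show that a density point of the butterfly would produce such sheets with $e\to0$.

\subsection{A recurrent random walk}

A \textbf{dyadic square} is a square of one of the grids $2\pi2^{-n}\Z^2$.

\begin{definition}
A \textbf{tile of scale $R$} is a sheet of slope at most $1$ over a dyadic square $Q$, with $|y|=1/R$ at the center, such that:
\begin{enumerate}[label=(T\arabic*)]
\item the side of $Q$ lies in $[\frac14R^{-1.2},R^{-1.2}]$;
\item every $\sA$-orbit starting in $Q$ has $\|\hat\psi_j\|\ge R^{-1/4}$ as long as $4^j\le R^{0.9}$.
\end{enumerate}
\end{definition}

The next lemma says that $\log R$ is a martingale, up to errors much smaller than its variance.

\begin{lemma}\label{lem:block}
Let $\Gamma$ be a tile of sufficiently large scale $R$. Then $e(\Gamma)\ge8^{-R}$. Moreover, there are tiles $\Gamma_i$ of scales $Re^{-\Delta_i}$, and weights $\pi_i\ge0$, such that $e(\Gamma)\ge\sum\pi_ie(\Gamma_i)$ and
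\[
|\Delta_i|\le\frac{\log R}{50},\qquad0\le1-\sum\pi_i\le R^{-0.045},\qquad\Bigl|\sum\pi_i\Delta_i\Bigr|\le R^{-0.045},\qquad\sum\pi_i\Delta_i^2\ge cR^{-0.04}.
\]
\end{lemma}

\begin{proof}
Put $\delta=R^{-0.01}$ and $L=\lfloor\delta^4R\rfloor$. Let $2\pi2^{-n}$ be the side of $Q$, and let $y_*=\pm1/R$ be the height at its center. In this proof $A\lesssim B$ means $A\le C(\log R)^CB$.

\emph{Step 1: Good linear orbits.} Choose $p$ uniformly in $Q$, and put
\[
(\hat\phi_j,\hat\psi_j)=\sA^jp,\qquad\hat v_j=\frac1{R\|\hat\psi_j\|},\qquad\chi_j=\log|1-y_*K(\sA^jp)| .
\]
For $j\ge n$ the point $\sA^jp$ is uniform modulo $2\pi$, so $\PP(\hat v_j\ge s)\le1/(Rs)$. Since $\cot(\hat\psi_j/2)$ is a standard Cauchy variable, the density of $K(\sA^jp)$ at $s$ is comparable to $s^{-2}$ for $|s|\ge2$. For $n\le i<j$, the difference $\hat\psi_j-2^{j-i}\hat\psi_i$ is a nonzero integer multiple of $\hat\phi_i$. Hence the $\hat v_j$ with $j\ge n$ are pairwise independent.

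There is a \emph{hit} if $\hat v_j\ge\delta$ for some $j\in[n,L]$. Let $T$ be the first such $j$, or $T=L$ if there is no hit. Set
\[
V=\delta^5+\sum_{j=n}^L\hat v_j\mathbf 1_{\{\hat v_j<\delta\}}.
\]
Pairwise independence gives
\begin{equation}\label{eq:V}
\PP(\text{hit})\le\delta^3,\qquad\E V\lesssim\delta^4,\qquad\E V^2\lesssim\delta^5,\qquad\E[V\mathbf 1_{\rm hit}]\lesssim\delta^7 .
\end{equation}
Call $p$ \emph{good} if the following conditions hold.
\begin{enumerate}[label=(G\arabic*)]
\item $\operatorname{dist}(p,\partial Q)\ge2R^{-1.3}$, and $\hat v_j\le R^{-1/2}$ for $j<n$.
\item $\bigl|\,\|\hat\psi_j\|-1/(\delta R)\bigr|\ge\delta(\log R)/R$ for $n\le j\le L$.
\item $V\le1/\log R$, and $V\le\delta^2$ if there is a hit.
\item $\hat v_T\le1/\delta$ and $\chi_T\ge\log\delta$.
\item $\|\hat\psi_{T+j}\|\ge R^{-1/6}$ for $1\le j\le\log R$.
\end{enumerate}
Each condition fails with probability $\lesssim\delta^5$. For (G2)--(G5) this follows from the distributions above, pairwise independence and \eqref{eq:V}. In (G1), the times with $4^j\le R^{0.9}$ are covered by (T2). At later times $\hat\psi_j$ sweeps an interval of length at least $cR^{-0.3}$ as $\phi$ crosses $Q$, so $\PP(\hat v_j>R^{-1/2})\le CR^{-0.2}$.

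\emph{Step 2: Shadowing up to time $T$.} Fix a dyadic grid of side $\asymp R^{-1.1}$. For good $p$, let $S$ be the square of this grid containing $\sA^Tp$. For $j\le T$, let $B_j$ be the square of radius
\[
r_j=\min(1/R,\ 1.4^jR^{-1.3})
\]
about the image of the center of $S$ under $\sA^{j-T}$. Then $B_0\subset Q$, and $r_j=1/R$ for $j\ge n$.

We claim that the points of $\Gamma$ whose orbits lie over $B_0,\dots,B_j$ are mapped by $\sT^j$ onto a sheet over $B_j$, on which
\[
y_j=y_*(1+O(V)),\qquad\theta_j\le\min\bigl(1,(2/3)^j+CV^2\bigr).
\]
Indeed, while this holds and $j<T$, we have $v_j\le2\hat v_j$ and $y_{j+1}/y_j=1+O(\hat v_j)$. Also $X_j\le CR^{-1.5}$ for $j<n$ and $X_j\le C\delta/R$ for $j\ge n$, so $X_j=o(r_j)$. The claim follows by induction from Lemma \ref{lem:sheet}.

Let $Q_{T,S}\subset Q$ be the part that ends over $S$. By Lemma \ref{lem:sheet}, it is mapped onto $S$ with Jacobian $8^T(1+O(V^2+\delta^5))$. Solving backwards from time $T$ shows that its orbits stay within $C\delta/R$ of the orbit of $p$. By (G2), $T$ is therefore also the first time in $[n,L]$ at which the true orbit has $\|\psi_j\|\le1/(\delta R)$, or $L$ if there is no such time. Hence the sets $Q_{T,S}$ have disjoint interiors.

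\emph{Step 3: One more iteration.} If there is no hit, apply Lemma \ref{lem:sheet} once more. If there is a hit, then over $S$ we have $v\le C/\delta$, $X\le C/(\delta R)$ and $\theta_T\le C\delta^4$. Proposition \ref{prop:normal} gives, along the sheet,
\begin{gather*}
\partial_\psi\psi'=(2+3v^2)\bigl(1+O(V^2+\delta^5)\bigr),\qquad|\partial_\psi y'|\le2v^2+o(1+v^2),\\
\partial_\phi\psi'=1+o(1),\qquad\partial_\phi y'=o(1).
\end{gather*}
Moreover, $v$ is constant over $S$ up to a factor $1+O(R^{-0.09})$.

In both cases, $\sT^{T+1}$ maps the part of $\Gamma$ over $Q_{T,S}$ onto a sheet of slope at most $1$, with a Jacobian that is constant up to a factor $1+O(V^2+\delta^5)$. On this sheet
\begin{equation}\label{eq:Delta}
\Delta:=\log\Bigl|\frac{y_{T+1}}{y_*}\Bigr|=\sum_{j=n}^T\chi_j+O\Bigl(V^2+\delta^5+\frac V\delta\mathbf 1_{\rm hit}\Bigr).
\end{equation}
To see this, compare $\log|y_{j+1}/y_j|$ with $\chi_j$, using \eqref{eq:normal}. The times $j<n$ contribute $O(\delta^5)$ in all. Each later time with $\hat v_j<\delta$ gives an error $O(\hat v_jV)$. At a hit, $y_{T+1}/y_T=1-y_*K(\sA^Tp)(1+O(V))+O(R^{-0.08})$, and (G4) controls the logarithm. In particular $|\Delta|\le\log(1/\delta)+C$.

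The new base has width and height at least $cR^{-1.1}$, and its upper and lower edges have bounded slope. On it $y$ is constant up to a factor $1+o(1)$. So all but a proportion $O(R^{-0.08})$ of it is filled by dyadic squares satisfying (T1).

These squares also satisfy (T2). Their points differ from $\sA^{T+1}p$ by $O(R^{-1.1})$ in $\phi$ and by $O(R^{-0.99})$ in $\psi$. While $4^j\le CR^{0.909}$, this changes $\hat\psi_{T+1+j}$ by $O(R^{-0.19})$, and (G5) applies. We have thus produced new tiles.

\emph{Step 4: The weights.} Discard $p$ if it is not good. If it is good, discard it with probability $C(V^2+\delta^5)$. Otherwise select one of the new tiles belonging to $(T,S)$, with probability proportional to area. Let $\pi_i$ be the probability of selecting $\Gamma_i$.

For $C$ large, the Jacobian estimates show that the image of normalized area on $Q$ dominates $\pi_i$ times normalized area on $\Gamma_i$. Hence $e(\Gamma)\ge\sum\pi_ie(\Gamma_i)$. By \eqref{eq:V}, $1-\sum\pi_i\lesssim\delta^5$.

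\emph{Step 5: The mean.} For $j\ge n$, averaging first over the Cauchy variable and then over the flux gives the exact identity
\begin{equation}\label{eq:meanzero}
\E\chi_j=\frac1{2\pi}\int_0^{2\pi}\log|1-iy_*e^{-i\phi}|\,d\phi=0 .
\end{equation}
Let $\chi_j^*=\chi_j$ if $\hat v_j\le1/\delta$ and $\chi_j\ge\log\delta$, and let $\chi_j^*=0$ otherwise. Then $|\E\chi_j^*|\lesssim\delta/R$ and $|\chi^*_j|\lesssim\min(1,\hat v_j)$. By pairwise independence,
\[
\Bigl|\E\sum_{j=n}^T\chi^*_j\Bigr|\le\sum_{j=n}^L|\E\chi_j^*|+\sum_{n\le i<j\le L}\E\bigl[|\chi_j^*|\mathbf 1_{\{\hat v_i\ge\delta\}}\bigr]\lesssim\delta^5+\delta^7 .
\]
Since $|\sum_{j=n}^T\chi_j^*|\lesssim1+V$, the discarded points change this mean by $\lesssim\delta^5$. For good $p$ we have $\chi_j^*=\chi_j$ up to time $T$. So \eqref{eq:V} and \eqref{eq:Delta} give $|\sum\pi_i\Delta_i|\lesssim\delta^5$.

\emph{Step 6: The variance, and escape.} Let $\Omega_j\subset\{\hat v_j\ge c\}$, for $n\le j\le L$, be events of probability at least $c/R$. By pairwise independence,
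\[
\PP(\Omega_T\text{ occurs and }p\text{ is good})\ge c\delta^4-C\delta^7-\PP(p\text{ is not good})\ge c\delta^4/2 .
\]
First take $\Omega_j=\{|y_*K(\sA^jp)|\ge4\}$. On the event above, \eqref{eq:Delta} gives $\Delta\ge1$. This proves the variance bound.

Next take for $\Omega_j$ the event that $\|\hat\psi_j\|\le1/(2R)$ and $\|\hat\phi_j-\frac\pi2\|$ is less than half the constant in Lemma \ref{lem:gap}. We obtain a square $B_T$ in which an area at least $cR^{-3}$ lies under $\mathcal E$. Hence $e(\Gamma)\ge c\,8^{-L}R^{-3}\ge8^{-R}$.
\end{proof}

\begin{proposition}\label{prop:recurrence}
There is $e_0>0$ with the following property. For each $r\in(0,1)$ there is $\eta>0$ such that $e(\Gamma)\ge e_0$ for every sheet $\Gamma$ of slope at most $1$ over a square of radius $r$ on which $0<|y|\le\eta$ almost everywhere.
\end{proposition}

\begin{proof}
We first treat tiles. The weights of Lemma \ref{lem:block} define a Markov chain on tiles, which is killed with the remaining probability. Write $k=\log R$, and stop the chain when $k<k_0$, where $k_0$ is a large constant. For $k\ge k_0$, Taylor's formula gives
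\begin{align*}
\sum\pi_i\Bigl(1+\frac1{k-\Delta_i}\Bigr)&\ge1+\frac1k+ck^{-3}e^{-0.04k}-Ce^{-0.045k}\ge1+\frac1k,\\
\sum\pi_i\sqrt{k-\Delta_i}&\le\sqrt k-ck^{-3/2}e^{-0.04k}.
\end{align*}
Give both functions the value $0$ after killing.

By the second inequality, $\sqrt k$ is a nonnegative supermartingale. So it is almost surely bounded, and its conditional expected decrements are summable. These decrements are bounded below while $k\ge k_0$ stays bounded. Hence the chain is almost surely stopped or killed.

By the first inequality, $1+1/k$ is a submartingale with values in $[0,2]$. So the chain is stopped alive with probability at least $\frac12$. Every tile with $k\ge k_0$ therefore has $e\ge\frac128^{-\exp k_0}=:2e_0$.

Now let $\Gamma$ be as in the statement. The maximal dyadic squares $Q$ in its base with side at most $\min_Q|y|^{1.2}$ cover almost all of the base. Outside a boundary layer of width $O(\eta)$, they satisfy (T1). If one of them violates (T2) at time $j$, then $\|\hat\psi_j\|\le2R^{-1/4}\le2\min(\eta,4^{-j})^{1/4}$ on all of it. Such squares have total area at most $C\sum_j\min(\eta,4^{-j})^{1/4}$, which tends to $0$ with $\eta$. So for small $\eta$, tiles with $k\ge k_0$ fill at least half of the base.
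\end{proof}

\subsection{Arcs without gaps meet the circulators}

At flux $\phi\in2\pi\Z$, formula \eqref{eq:R} reads, up to a permutation of the entries,
\begin{equation}\label{eq:R0}
\frac3{m_j'}=\frac1{m_j}+\frac4{m_{j+1}+m_{j+2}} .
\end{equation}
In particular, for finite $m_1,m_2$,
\begin{equation}\label{eq:pole}
(\infty,m_1,m_2)\mapsto\bigl(\tfrac34(m_1+m_2),3m_1,3m_2\bigr).
\end{equation}

\begin{lemma}\label{lem:cross}
Let $\phi/2\pi$ be a dyadic rational. Suppose that no iterate of an arc over $I$ is definite at any point of $I$. Then some iterate passes through a circulator.
\end{lemma}

\begin{proof}
After finitely many steps the iteration is \eqref{eq:R0}, and we consider only these later iterates. Suppose that none of them meets a circulator.

Two entries never vanish at the same point. If the third were finite there, the triple would be definite on one side. If it were infinite, the same would hold for the next iterate, by \eqref{eq:pole}. Likewise the value $(\infty,0,m)$ with $m$ finite never occurs.

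Some iterate has poles at two different points of $I$. Otherwise infinitely many iterates are free of poles on a common subinterval. By Lemma \ref{lem:herglotz} and normality, a subsequence converges there to a triple $(\Phi,\Phi,\Phi)$ with $\Phi\not\equiv0$. Then late iterates are definite somewhere.

Between two consecutive poles, order the entries as $\mu_1\le\mu_2\le\mu_3$. They increase strictly, so $\mu_1<0<\mu_3$. The sum $\mu_1+\mu_3$ runs from $-\infty$ to $\infty$, and vanishes at some point $q_1$. The entry $\mu_2$ is negative near the left endpoint. Otherwise the two entries without a pole there would be positive, by the exclusions above, and the triple would be definite just to the left. Similarly $\mu_2$ is positive near the right endpoint, so it vanishes at some point $q_2$.

Since $(-1,0,1)$ is a circulator, $q_1\ne q_2$. By the symmetry $m(q)\mapsto-m(-q)$ we may assume $q_2<q_1$. Consider the weighted mean
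\[
\rho(M)=\frac{\sum_jm_j(m_{j+1}-m_{j+2})^2}{\sum_j(m_{j+1}-m_{j+2})^2}.
\]
It extends continuously to all triples with at most one infinite entry. If two entries coincide, it equals their common value. Otherwise it equals $hy$, because the weights are proportional to $\sin^2\vartheta_j$. So along our arcs it can vanish only at a circulator. For $A,B\neq0$, $\rho(0,A,B)$ has the sign of $1/A+1/B$.

At both $q_2$ and $q_1$, the next iterate $M'$ has the form $(0,A,B)$. At $q_2$,
\[
\frac1A+\frac1B=\frac{5(\mu_1+\mu_3)}{3\mu_1\mu_3}>0 .
\]
At $q_1$ we have $0<\mu_2<\mu_3$, since $\mu_2=\mu_3$ would give $M'$ two zero entries. There
\[
\frac1A+\frac1B=\frac{8\mu_2}{3(\mu_2^2-\mu_3^2)}<0 .
\]
In between, $M'$ cannot have two infinite entries. That would require $M$ to be proportional to a permutation of $(-5,1,1)$. The third entry of $M'$ would then be finite and nonzero, so $M'$ would be definite on one side. Hence $\rho(M')$ is continuous on $[q_2,q_1]$ and has a zero, a contradiction.
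\end{proof}

\subsection{Blowing up a density point}

Parametrize the line $\beta=\alpha+\beta_0$ by $\phi=\phi_0$. Let $\mathcal N$ be the set of pairs $(\phi,t)$ such that $t$ is regular and no $M_n(\phi,t)$ is definite. On this set $|t|\le2$.

\begin{proposition}\label{prop:blowup}
Suppose that $\mathcal N$ has positive area. Then there are a point $(\phi_*,t_*)$, a sequence of times $n\to\infty$, and numbers $\tau_n\to\infty$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The maps $(p,q)\mapsto M_n(\phi_*+4^{-n}p,\ t_*+q/\tau_n)$ converge uniformly on a complex bidisc about $0$ to a map $M$ with $\partial_qm_j(0,0)\ge1$ for all $j$.
\item The proportion of real points of the bidisc that correspond to points of $\mathcal N$ tends to $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Restrict $\phi$ to a bounded interval over which $\mathcal N$ has positive area, and let $\PP$ be normalized area on this part of $\mathcal N$.

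\emph{Step 1: Distance from the singularities.} Let $\Lambda_n$ be the maximum of $2$ and the numbers $|m_j|^{\pm1}$, $|D_k|^{-1}$, $|\sin2\phi|^{-1}$, taken over the levels from $\max(0,n-2)$ to $n+2$. A real rational map $F:\C_+\to\C_+$ satisfies the Boole-type inequality
\[
|\{t\in[-2,2]:|F(t)|<s\}|\le Cs/|F(i)| .
\]
This follows from Poisson's formula for $\Im(-s/(F+is))$. Apply it to $m_j$, $-1/m_j$ and $D_k$, and use Lemma \ref{lem:herglotz}. Uniformly in $n$, we get
\begin{equation}\label{eq:tail}
\PP(\Lambda_n>s)\le C/s .
\end{equation}

\emph{Step 2: Expansion.} Differentiating \eqref{eq:R} shows that the Jacobian matrix $\mathsf J_n$ of $\mathcal R_{\phi_n}$ at $M_n$ has the nonnegative entries $(f_j^{(k)}/D_k)^2$, with $f^{(k)}_j$ as in \eqref{eq:cross}. By \eqref{eq:Rab}, its row sums are
\[
\frac{\partial m_k'}{\partial a}=1+\frac{2|b\kappa+\bar b|^2}{(2a+2\Re(b\bar\kappa))^2}\ge1 .
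\]
On $\mathcal N$ we have $|a|\le2|b|$, and the mean of $|b\kappa+\bar b|^2$ over $k$ is $2|b|^2$. So one row sum is at least $\frac{10}9$.

Every row and every column has two entries of size at least $\Lambda_n^{-C}$. For rows, use
\[
\sum_jf_j^{(k)}=-\sqrt3D_k,\qquad\sum_js_{j+k}f_j^{(k)}=0,\qquad|s_0s_1s_2|=\tfrac14|\sin(\phi/2)| .
\]
For columns, $f_j^{(k)}$ and $f_j^{(k+1)}$ are linear forms in $(m_{j+1},m_{j+2})$. Their determinant is $\pm\frac34(c_l^2-s_l^2)$ for some $l$, and $\prod_l|c_l^2-s_l^2|=\frac14|\cos\phi|$. Consequently all entries of a product of two consecutive Jacobians are at least $\Lambda_n^{-C}$.

Put $\tau_n=\min_j\partial_tm_{n,j}$, so that $\tau_0=1$. We have shown that
\begin{equation}\label{eq:tau}
\tau_{n+1}\ge\tau_n,\qquad\tau_{n+3}\ge(1+\Lambda_n^{-C})\tau_n,\qquad\max_j\partial_tm_{n,j}\le\Lambda_n^C\tau_n .
\end{equation}
The degree bound gives $\int\partial_tm_{N,j}/(1+m_{N,j}^2)\,dt\le3^{N+1}\pi$. With Jensen's inequality and \eqref{eq:tail}, this yields $\E\log\tau_N\le N\log3+C$.

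\emph{Step 3: Good times.} For a large constant $A$, call $n$ \emph{good} at a given point if, for all $k\le n$,
\[
\Lambda_k\le A(1+n-k)^2,\qquad\sum_{i=k}^{n-1}\log\Lambda_i\le A(n-k),\qquad\tau_n\le3.5^{\,n-k}\tau_k .
\]
Choose the point according to $\PP$, and choose $n$ uniformly in $\{1,\dots,N\}$. By \eqref{eq:tail}, the first condition fails with probability at most $C/A$.

For the other two we use the one-sided maximal inequality. If $x_0,\dots,x_{N-1}\ge0$, then at most $s^{-1}\sum x_i$ times $n\le N$ admit a $k$ with $x_k+\dots+x_{n-1}>s(n-k)$. So the second condition fails with probability at most $C/A$, and the third with probability at most $\log3/\log3.5+o(1)$.

For large $A$ the total is less than $1$. Hence a set of positive area has infinitely many good times. By Saks's strong density theorem \cite{Saks}, almost every point of $\mathcal N$ is a density point with respect to arbitrary axis-parallel rectangles. Choose $(\phi_*,t_*)$ with both properties. At a good time, at least half of the indices $i\in[k,n)$ have $\Lambda_i\le e^{2A}$. So \eqref{eq:tau} gives
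\[
\tau_k\le Ce^{-c(n-k)}\tau_n\qquad(k\le n).
\]
In particular $\tau_n\to\infty$, and (b) follows.

\emph{Step 4: Compactness.} Let $n$ be good, and let $p,q$ be complex with $|p|,|q|\le\varepsilon$. Let $d_k\in\C^3$ be the resulting change in $M_k$, and put
\[
\eta_k=\tau_n\max_j\frac{|d_{k,j}|}{\partial_tm_{k,j}(\phi_*,t_*)} .
\]
Then $\eta_0\le C\varepsilon$ and $|d_k|\le\Lambda_k^C\eta_k\tau_k/\tau_n$. The matrix $\mathsf J_k$ is nonnegative and maps $\partial_tM_k$ to $\partial_tM_{k+1}$, so it does not increase this weighted norm. As long as $|d_k|+4^{k-n}\varepsilon\le\Lambda_k^{-C}$, Taylor's formula gives
\[
\eta_{k+1}\le\eta_k+\Lambda_k^C\Bigl(\eta_k^2\,\frac{\tau_k}{\tau_n}+\varepsilon\,4^{k-n}\frac{\tau_n}{\tau_k}\Bigr).
\]
Both $\tau_k/\tau_n$ and $4^{k-n}\tau_n/\tau_k$ decay exponentially in $n-k$, while $\Lambda_k$ grows at most polynomially. For a small $\varepsilon$ independent of $n$, induction gives $\eta_k\le C\varepsilon$ for all $k\le n$. Since $\Lambda_n\le A$, the maps in (a) are holomorphic and uniformly bounded. Pass to a subsequence and a smaller bidisc.
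\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
By Lemma \ref{lem:criteria}(a) and Fubini's theorem, it suffices to show that $\mathcal N$ has area zero. Suppose not, and apply Proposition \ref{prop:blowup}. The map $\mathcal R_\phi$ is $6\pi$-periodic in $\phi$. Pass to a subsequence along which $4^n\phi_*\to\phi_\infty$ modulo $6\pi$, and iterate the limit $M(p,q)$ at flux $\phi_\infty+p$.

Choose a small real $p_0$ such that $(\phi_\infty+p_0)/2\pi$ is a dyadic rational. The entries of $M(p_0,\cdot)$ are nonconstant limits of self-maps of $\C_+$. By Vitali's theorem they form an arc. No iterate of this arc is definite anywhere. Otherwise it would be definite at a point where no earlier denominator vanishes. The approximating maps would then have a definite iterate on a fixed open set, contradicting (b).

By Lemma \ref{lem:cross} and Proposition \ref{prop:quiet}, the arc has uncountably many quiet points. Choose one, $q_0$, at which no denominator ever vanishes. Near $(p_0,q_0)$, each late iterate of $M$ parametrizes a sheet, with $|\Upsilon_\psi|\le1$ at the marked point. By the pointwise estimate in Lemma \ref{lem:sheet}, the slope at the marked point tends to $0$. So one of these sheets has slope at most $1$ over a small square.

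Iterate this sheet, cutting it back at each step to a square about the marked orbit. Let the radius grow by the factor $\frac32$ until it reaches a fixed $r$, small compared with $\varepsilon=\inf\|\psi_j\|$. The maximal slopes satisfy
\[
\theta_{j+1}\le\tfrac23\theta_j+C\varepsilon^{-2}(|y_j|+r\theta_j)^2 ,
\]
where $y_j\to0$ is the height of the marked point. So $\theta_j\to0$. Let $\eta$ correspond to $r/2$ in Proposition \ref{prop:recurrence}. For some fixed $j$, the $j$th iterate of $M$ maps a neighborhood of $(p_0,q_0)$ diffeomorphically onto a sheet over a square of radius $r$, with slope at most $\frac12$ and $|y|\le\eta/2$.

The approximating maps converge in $C^1$ there. So for large $n$ they give sheets $\Gamma_n$ over a square of radius $r/2$, with slope at most $1$ and $|y|\le\eta$. On $\Gamma_n$ we have $y\ne0$ almost everywhere. Indeed, $hy=\rho(M_{n+j})$ is a meromorphic function of $(\phi,t)$ which is positive for $t>2$. Hence $e(\Gamma_n)\ge e_0$.

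By Lemma \ref{lem:gap}, no escaping point belongs to $\mathcal N$. The parametrizations have uniformly bounded Jacobians, so (b) gives $e(\Gamma_n)\to0$. This is a contradiction.
\end{proof}

\section{Eigenvalues and singular continuous spectrum}\label{sec:type}

A \textbf{Neumann-Dirichlet solution} is a nonzero solution on some $G_n$ whose boundary data vanish. Extended by zero, it is a finitely supported eigenfunction on $G_\infty$.

Suppose that $t$ is real and $G_n$ carries no such solution. Then each sector contains exactly one solution up to scalars. There is at least one, because there is one more unknown than there are equations. There is at most one, because Green's identity makes the boundary data of any two proportional. This solution varies continuously with $t$. So $m_{n,j}(t)=g_j/f_j\in\R\cup\{\infty\}$, even if $t$ is not regular.

\begin{proposition}\label{prop:ND}
At every eigenvalue of $\mathcal L_\infty^{(\alpha,\beta)}$ there is a Neumann-Dirichlet solution.
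\end{proposition}

\begin{proof}
Suppose not, and let $u$ be a unit vector with $H_\infty u=0$. Its restriction to $G_n$ is a solution. Let $u_j$ be the component of this restriction in sector $j$, with boundary data $(f_j,g_j)$. The three rotations of $u|_{G_n}$ are concentrated at different corners, so $\|u_j\|^2\to\frac13$ as $n\to\infty$.

Take three times the sector-$k$ component of $u|_{G_{n+1}}$, and restrict it to $G_n$. This is a solution which differs from $u|_{G_n}$ by $o(1)$ in norm. So it equals $\sum_j(1+o(1))u_j$. By \eqref{eq:match},
\[
\sum_jc_{j+k}g_j=o\bigl(\max_j|g_j|\bigr)\qquad(k=0,1,2).
\]
Also $\sum_jg_j=(H_\infty u)(p_0)=0$, which implies $\sum_k|\sum_jc_{j+k}g_j|^2=\frac94\sum_j|g_j|^2$. Therefore all $g_j$ vanish for large $n$.

Then all $f_j$ are nonzero, so some combination of the $u_j$ has boundary data $(c_j,0)$. Since $\sum s_jc_j=\sum c_j=0$, Lemma \ref{lem:glue} extends it to a Neumann-Dirichlet solution on $G_{n+1}$. This is a contradiction.
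\end{proof}

\begin{proposition}\label{prop:stagger}
On the line $\beta=-\alpha$, Neumann-Dirichlet solutions exist for only countably many $\alpha$.
\end{proposition}

\begin{proof}
Here $\phi_n=0$ for all $n$. Let $\mathcal Z$ consist of the triples $(0,s,-s)$ with $s\in\R$, the triples $(s,\infty,\infty)$ with $s\in\R\cup\{\infty\}$, and their permutations. The map \eqref{eq:R0} is continuous on $(\R\cup\{\infty\})^3\setminus\mathcal Z$. A \emph{ray} will mean the set of nonzero real multiples of a triple. Thus $\mathcal Z$ is a finite union of rays.

Suppose that, for a given $t$, a Neumann-Dirichlet solution first appears on $G_{n+1}$. We may take it in a sector $k$. Its restriction to $G_n$ has nonzero boundary data satisfying \eqref{eq:match} and $\sum f_j=\sum g_j=0$. Hence $f_j=Ac_{j+k}$ and $g_j=Bs_{j+k}$, and so $M_n(t)\in\mathcal Z$.

The ray of $M_0(t)$ determines $(b/\bar b)^3=e^{4\pi i\alpha}$. It therefore suffices to show that, outside $\mathcal Z$, the preimage of a ray is a finite union of rays.

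For triples with an infinite entry this is clear from \eqref{eq:pole}. If $\sum m_j=0$, then $m'_j=-m_j$. In the remaining case normalize $\sum m_j=1$. We must solve
\[
\frac1{m_j}+\frac4{1-m_j}=s\mu_j\qquad(j=0,1,2)
\]
for given $\mu_j$ and some $s\neq0$. If $\mu_j\in\{0,\infty\}$, then $m_j\in\{-\frac13,0,1\}$. Otherwise
\[
m_j=\frac{s\mu_j-3\pm\sqrt{(s\mu_j-1)(s\mu_j-9)}}{2s\mu_j}.
\]
If there were infinitely many solutions, a nonempty sum of these algebraic functions of $s$ would be constant. Radicals with different $\mu_j$ have different pairs of branch points, so together with $1$ they are linearly independent over $\C(s)$. The sum must therefore have exactly two terms, with equal $\mu_j$ and opposite signs. But it then equals $1-3/(s\mu_j)$, which is not constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:type}]
The first assertion is Proposition \ref{prop:ND}. The graph $G_n$ carries a Neumann-Dirichlet solution at some energy exactly when $\mathcal L_n^{(\alpha,\beta)}$ has an eigenvector vanishing at the corners. Equivalently, the three corner vectors and their images under powers of $\mathcal L_n^{(\alpha,\beta)}$ fail to span. This is the vanishing of a Gram determinant, which is real-analytic in $(\alpha,\beta)$. By Proposition \ref{prop:stagger} it is not identically zero. This proves the second assertion.

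The exceptional fluxes thus form a null set. By the proof of Theorem \ref{thm:measure} and Fubini's theorem, $\sigma(\alpha,\beta)$ has measure zero for almost every $(\alpha,\beta)$. So for almost every pair there is neither point spectrum nor absolutely continuous spectrum.
\end{proof}

\section{Open questions}\label{sec:open}

\subsubsection*{Every flux}
The identity \eqref{eq:meanzero} uses an average over the flux. At a fixed flux the walk $1/y$ has the drift $\sum\sin\phi_n$, and its large jumps can come in clusters. A Cauchy walk with constant drift is still recurrent, so we expect a positive answer to the following question.

\begin{openquestion}
Does $\sigma(\alpha,\beta)$ have measure zero for every flux, and in particular for rational $\alpha=\beta$?
\end{openquestion}

\subsubsection*{The uniform field}
Each analytic set in Theorem \ref{thm:type} either contains the line $\alpha=\beta$ or meets it in a discrete set. So a single example on that line would show that the spectrum is purely singular continuous for almost every uniform field.

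\begin{openquestion}
Is there an $\alpha$ for which $\mathcal L_\infty^{(\alpha,\alpha)}$ has no finitely supported eigenfunction?
\end{openquestion}

\end{document}
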